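\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{known}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corA}{Corollary A$'$}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\HH{\mathbb H}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cH{\mathcal H}
\def\cA{\mathcal A}
\def\mes{\operatorname{mes}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Wo{W^{\mathrm o}}
\def\Wh{\widehat W^{\mathrm o}}

\title[A sharp boundary cross theorem]{A boundary cross theorem without measurability and with sharp growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D,G$ be complex manifolds of any dimension, let $A,B$ be boundary sets of positive measure, and let $f$ be separately holomorphic on $(A\times G)\cup(D\times B)$, with angular limits that match almost everywhere on $A\times B$. We show that $f$ extends holomorphically to the whole wedge of the cross if, on each slice, $|f|/\log^\alpha(e+|f|)$ has local harmonic majorants, where $\alpha<1$. Neither joint measurability nor a bound uniform in the slice is assumed. For $\alpha=1$ the statement is false, already in the bidisc. We also settle two questions of Pflug and Nguy\^en.
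\end{abstract}
\maketitle

\section{Introduction}

Boundary cross theorems descend from the theorem of Malgrange and Zerner. Dru\.zkowski \cite{dr} and Gonchar \cite{go1,go2} treated open subsets of the boundaries of Jordan domains. Pflug and Nguy\^en \cite{pn} passed to sets of positive length on Riemann surfaces, for functions that are locally bounded on the cross and measurable on its edge. Higher-dimensional versions, which assume continuity on the edge, are given in \cite{pn2,nv2,nv3}. For mixed crosses see also \cite{si}.

These results ask for joint measurability or some continuity on the edge, and for local boundedness at least on slices. The aim of this article is to remove the first requirement and to find the critical growth in the second, in every dimension. The critical growth lies strictly beyond the Hardy class $H^1$, at $L/\log L$.

The main new tool is a Carleman formula for functions with non-integrable boundary values. We combine it with Gonchar's comparison of Carleman integrals in two variables, the level set technique of \cite{pn}, and the interior cross theorem of \cite{nv1}.

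\section{Preliminaries}

Manifolds are countable at infinity. We write $E$ for the unit disc, $\mes$ for surface measure, and $|u|_K:=\sup_K|u|$.

\subsection{Boundary sets}

A \emph{star} is a bounded domain $U\subset\C^d$ which is starlike with respect to every point of some ball. We place the centre of the ball at $0$. A star is a Lipschitz domain. Its approach regions are
\[
\cA_p(a):=\{z\in U:\ |z-a|<p\operatorname{dist}(z,\partial U)\},\qquad a\in\partial U,\ p=2,3,\dots,
\]
and \emph{angular} limits are taken in all of them. Radial approach is angular. We call $a$ an \emph{end-point} of an open set $O$ if each $\cA_p(a)$ lies in $O$ near $a$. Let $\lambda^z$ be the harmonic measure of $U$ at $z$, and put $\cP[\psi](z):=\int\psi\,d\lambda^z$. We use three classical facts.

\begin{itemize}
\item[(F1)] $\lambda^z$ and $\mes$ have the same null sets \cite{da}.
\item[(F2)] A harmonic function has a finite angular limit at almost every point where it is angularly bounded below. If $\psi\in L^1(\lambda^0)$, then $\cP[\psi]$ has the angular limit $\psi$ a.e. \cite{hw1,hw2}.
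\item[(F3)] Let $T\subset\partial U$ be a measurable set of end-points of an open set $O\subset U$. There are countably many stars $U'\subset O$ such that the sets $\partial U'\cap\partial U$ lie in $T$ and cover almost all of $T$. At almost every point of such a set, angular approach in $U'$ and in $U$ are the same.
\end{itemize}

Fact (F3) is the sawtooth construction. Write $U$ locally as the region above a Lipschitz graph. Let $U'$ be a union of congruent narrow truncated vertical cones in $O$, whose vertices fill a compact set $F\subset T$ so small that the cones contain a common ball. The last assertion holds at the density points of $F$.

A subharmonic function $v$ on $U$ satisfies $v(z)\le\int v(ra)\,d\lambda^{z/r}(a)$ for $r<1$ near $1$. If $v$ is bounded above, Harnack's inequality and Fatou's lemma therefore give
\begin{equation}\label{max}
\limsup_{r\to1}v(ra)\le\psi(a)\ \text{ a.e.}\quad\Longrightarrow\quad v\le\cP[\psi].
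\end{equation}

A \emph{boundary set} $A$ of a complex manifold $D$ is given by countably many \emph{charts} $(U_j,\Phi_j,A_j)$. Here $U_j$ is a star, $\Phi_j:U_j\to D$ is locally biholomorphic, and $A_j\subset\partial U_j$ is measurable with $\mes A_j>0$. As a measure space, $A$ is the disjoint union of the $A_j$. Components of $D$ that meet no $\Phi_j(U_j)$ play no role, and we assume there are none. Functions on $D$ are pulled back to $U_j$ without change of notation. This covers the following situations.

\begin{itemize}
\item[(a)] $D$ is an open subset of a Riemann surface, Jordan-curve-like on a set $A$ of positive length, as in \cite{pn}. The $\Phi_j$ map $E$ conformally onto the Jordan domains adjacent to $A$. Two-sided points are counted once for each side.
\item[(b)] $D$ is an open subset of a complex manifold, and $\partial D$ is Lipschitz near a set $A\subset\partial D$ of positive measure.
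\item[(c)] $D$ is any Riemann surface covered by $E$, $\Phi_1$ is the covering map, and $A\subset\partial E$ has positive length.
\end{itemize}

\subsection{Plurisubharmonic measure and Hardy classes}

Let $\omega_A$ be the supremum of all plurisubharmonic functions $v\le1$ on $D$ whose angular upper limit is $\le0$ a.e. on $A$. On the disc, $\omega_A=\cP[1_{\partial E\setminus A}]$. In situation (a), $\omega_A$ does not exceed the function $\omega(\cdot,A^*,D)$ of \cite{pn}, by Theorem 4.6 there. So the wedge defined below contains the wedge of that paper.

For $0\le\alpha\le1$ put
\[
\varphi_\alpha(x):=\frac{x}{\log^\alpha(e+x)},\qquad x\ge0.
\]
This function is increasing and subadditive. Let $\cH_\alpha(D,A)$ be the vector space of all $u\in\cO(D)$ such that $\varphi_\alpha(|u|)$ has a harmonic majorant on each $U_j$. The class $\cH_0$ is a local $H^1$, and the classes increase with $\alpha$.

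Let $u\in\cH_\alpha(D,A)$. By (F2), $u$ has angular limits $u^*$ a.e. on $\partial U_j$. The integrals $\int\varphi_\alpha(|u(ra)|)\,d\lambda^0(a)$, $r<1$, are bounded. Hence
\[
I_z(u):=\cP[\varphi_\alpha(|u^*|)](z)<\infty,\qquad z\in U_j,
\]
and subharmonicity together with uniform integrability gives
\begin{equation}\label{maj}
\psi(|u|)\le\cP[\psi(|u^*|)]\quad\text{for }\psi(x)=\sqrt x,\ \log(1+x),\ \log(1+x^2).
\end{equation}
In particular, with an absolute constant $C$,
\begin{equation}\label{point}
|u(z)|\le C(1+I_z(u))^2.
\end{equation}

\subsection{Cross and separate holomorphicity}

Let $B$ be a boundary set of a second manifold $G$, with charts $(V_k,\Psi_k,B_k)$. Put
\begin{gather*}
\Wo:=(A\times G)\cup(D\times B),\qquad W:=\Wo\cup(A\times B),\\
\omega(z,w):=\omega_A(z)+\omega_B(w),\qquad \Wh:=\{(z,w)\in D\times G:\ \omega(z,w)<1\}.
\end{gather*}
For $f:W\to\C$, the \emph{slices} are $g_a:=f(a,\cdot)|_G$ and $h_b:=f(\cdot,b)|_D$. We write $f\in\cO_s(\Wo)$ if they are all holomorphic. The \emph{matching condition} is:

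\begin{itemize}
\item[(M)] For all $(a,b)$ outside a null subset of $A\times B$, the slice $g_a$ has the angular limit $f(a,b)$ at $b$, and the slice $h_b$ has the angular limit $f(a,b)$ at $a$.
\end{itemize}

We also consider a weaker, iterated form (M$'$): for a.e. $a$ the first assertion holds for a.e. $b$, and for a.e. $b$ the second holds for a.e. $a$. The two forms are equivalent when $f|_{A\times B}$ is measurable (Proposition \ref{meas}).

\subsection{Motivations}

The extension statements of \cite[Theorems A and B]{pn} are the following. Both concern situation (a) and a function $f\in\cO_s(\Wo)$.

\begin{known}[Pflug--Nguy\^en]\label{K1}
If $f$ is locally bounded on $W$, measurable on $A\times B$, and satisfies {\rm(M)}, then some $\hat f\in\cO(\Wh)$ has the angular limit $f$ on $(\tilde A\times G)\cup(D\times\tilde B)$, where $\tilde A\subset A$ and $\tilde B\subset B$ have full measure.
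\end{known}

\begin{known}[Pflug--Nguy\^en]\label{K2}
Suppose that each $f(a,\cdot)$ and each $f(\cdot,b)$ is locally bounded on $G\cup B$, resp. $D\cup A$, that {\rm(M)} holds with no exceptional set, and that $f|_{A\times B}$ is separately continuous. Then the same conclusion holds, and $\hat f$ also has the angular limit $f$ at every point of $\tilde A\times\tilde B$.
\end{known}

Questions 2 and 3 at the end of \cite{pn} ask whether measurability can be dropped from Theorem \ref{K1}, and separate continuity from Theorem \ref{K2}.

Nguy\^en's later theorem \cite[Theorem A]{nv2} holds in all dimensions, and allows more general approach regions and target spaces than ours. For boundary crosses, however, it requires $f$ to be locally bounded and separately continuous on $W$, and continuous on $A\times B$.

The only cross theorem used in the proof of our main result is the interior one, for open sets \cite[Theorem A]{nv1}.

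\begin{known}[Nguy\^en]\label{K3}
Let $X'\subset X$ and $Y'\subset Y$ be nonempty open subsets of complex manifolds, with relative extremal functions $\omega(\cdot,X',X)$ and $\omega(\cdot,Y',Y)$. For every separately holomorphic function on $(X'\times Y)\cup(X\times Y')$ there is a holomorphic function on $\{\omega(z,X',X)+\omega(w,Y',Y)<1\}$ which agrees with it wherever both are defined.
\end{known}

\section{Statement of the main results and outline of the proofs}

\begin{thmA}
Let $A,B$ be boundary sets of complex manifolds $D,G$, and let $0\le\alpha<1$. Let $f:W\to\C$ be such that
\begin{itemize}
\item[(i)] $f\in\cO_s(\Wo)$, with $g_a\in\cH_\alpha(G,B)$ for a.e. $a$ and $h_b\in\cH_\alpha(D,A)$ for a.e. $b$;
\item[(ii)] condition {\rm(M)} holds.
\end{itemize}
Then $f|_{A\times B}$ is measurable, and there is a unique $\hat f\in\cO(\Wh)$ with the following property.

\noindent{\rm 1)} For a.e. $a\in A$, $\hat f(z,\cdot)\to g_a$ locally uniformly on $G$ as $z\to a$ angularly. For a.e. $b\in B$, $\hat f(\cdot,w)\to h_b$ locally uniformly on $D$ as $w\to b$ angularly.

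Moreover:

\noindent{\rm 2)} For a.e. $(a,b)\in A\times B$, $\hat f(z,w)\to f(a,b)$ as $z\to a$ and $w\to b$ angularly and independently.

\noindent{\rm 3)} If $|f|_W<\infty$, then $|\hat f|\le|f|_{A\times B}^{1-\omega}\,|f|_W^{\omega}$ on $\Wh$.
\end{thmA}

\begin{corA}
{\rm 1)} Theorem \ref{K1} holds without the measurability assumption, and local boundedness is needed only on each slice. The same is true in situation {\rm(b)}.

{\rm 2)} Theorem \ref{K2} holds without separate continuity, if ``every point of $\tilde A\times\tilde B$'' is replaced by ``almost every point of $A\times B$''.
\end{corA}

\begin{proof}
By (F3), replace each chart by countably many stars whose closures lie in $U_j\cup A_j$, resp. $V_k\cup B_k$. This changes neither $\omega$ nor almost everywhere angular limits. Each slice is bounded on each new chart, so Theorem A applies with $\alpha=0$.
\end{proof}

The replacement in Part 2) cannot be avoided (Example 1 below). The range of $\alpha$ in Theorem A is also the best possible.

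\begin{thmB}
Theorem A is false for $\alpha=1$. More precisely, let $D=G=E$ and $B=\partial E$. There are a compact set $A\subset\partial E$ of positive length and a function $f$, measurable on $A\times B$ and satisfying {\rm(i)--(ii)} with $\alpha=1$, for which no $\hat f\in\cO(\Wh)$ has Property {\rm 1)}.
\end{thmB}

Section 4 collects properties of $\omega_A$. In Section 5 a Baire category argument shows that (M) forces the slices to depend measurably on their parameters. In Section 6 we prove a Carleman formula for truncations of a holomorphic function. Applied in both variables, it shows that the Carleman integrals of the two families of slices have a common limit. This limit is separately holomorphic on an interior cross, and Theorem A follows in Section 7. Theorem B is proved in Section 8. Section 9 completes the answers to the two questions.

\section{Properties of the plurisubharmonic measure and its level sets}

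Put $\rho_j(z):=\lambda^z(\partial U_j\setminus A_j)$ for $z\in U_j$. The next lemma adapts Sections 4 and 5 of \cite{pn} to our setting.

\begin{lem}\label{level}
Let $0<c\le1$.

{\rm 1)} $\omega_A$ is plurisubharmonic, $0\le\omega_A<1$, and $\omega_A\le\rho_j$ on $U_j$. In particular, $\omega_A$ has the angular limit $0$ a.e. on $A$.

{\rm 2)} If $v\le1$ is plurisubharmonic on $\{\omega_A<c\}$ and has angular upper limit $\le0$ a.e. on $A$, then $v\le\omega_A/c$.

{\rm 3)} If $u$ is holomorphic on $\{\omega_A<c\}$ and has the angular limit $0$ a.e. on $A$, then $u\equiv0$.
\end{lem}

\begin{proof}
1) By \eqref{max}, each competitor in the definition of $\omega_A$ is at most $\rho_j$ on $U_j$. So is the upper regularization of $\omega_A$, which by (F2) is therefore itself a competitor. Since $\rho_j<1$, the maximum principle gives $\omega_A<1$.

2) The function equal to $\max(cv,\omega_A)$ on $\{\omega_A<c\}$ and to $\omega_A$ elsewhere is a competitor.

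3) Apply (F3) to $O:=\{z\in U_j:\omega_A<c,\ |u|<1\}$. Consider a resulting star whose boundary meets $A_j$ in positive measure. There \eqref{max}, applied to $\log|u|$, gives $u=0$. Let $v$ be the characteristic function of the union of the components of $\{\omega_A<c\}$ on which $u\not\equiv0$. It has the angular limit $0$ a.e. on $A$. By 2), $v<1$, and so $v=0$.
\end{proof}

\section{Automatic measurability}

No growth condition is needed in this section. The use of sets of small oscillation follows an idea of Davies \cite{dav}; see also \cite{lm}.

\begin{prop}\label{meas}
Let $f\in\cO_s(\Wo)$. Then {\rm(M)} holds if and only if {\rm(M$'$)} holds and $f|_{A\times B}$ is measurable. In this case the maps $a\mapsto g_a\in\cO(G)$ and $b\mapsto h_b\in\cO(D)$ are Borel outside null sets.
\end{prop}

\begin{proof}
We may assume that $A$ and $B$ are Borel. The sections of $K\subset A\times B$ are written $K_a\subset B$ and $K^b\subset A$.

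\smallskip
\noindent{\bf Step 1:} {\it If {\rm(M)} holds, there is a Borel function $F$ on $A\times B$ such that, for a.e. $b$, $F(\cdot,b)=f(\cdot,b)$ a.e.}

Fix $\epsilon>0$. Call a Borel set $L$ \emph{good} if there is $c\in\C$ such that, for every $b$, we have $|f(a,b)-c|\le\epsilon$ for a.e. $a\in L^b$. We claim that every set of positive measure contains a good set of positive measure.

Inside the given set choose a compact $K\subset A_j\times B_k$ of positive measure which avoids the exceptional set of (M). Taking radial limits, we see that all sections of $f|_K$ are of the first Baire class. Let $J$ run through a countable base of $\partial V_k$, and put
\[
K':=K\setminus\bigcup_J\big(\{a:\mes(K_a\cap J)=0\}\times J\big).
\]
This Borel set has the same measure as $K$. Its sections $K'_a$ are compact, and $K'_a\cap J$ has positive measure whenever it is nonempty.

If $K'_a\ne\varnothing$, then $f(a,\cdot)|_{K'_a}$ has a point of continuity, by Baire's theorem. So there are $J$ and $c\in\mathbb Q+i\mathbb Q$ with
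\[
\mes(K'_a\cap J)>0,\qquad |f(a,\cdot)-c|\le\epsilon\ \text{ on }K'_a\cap J.
\]
One pair $(J,c)$ serves for all $a$ in a set $T$ of positive outer measure. Choose a Borel hull $H$ of $T$ inside $\{a:\mes(K'_a\cap J)>0\}$. Then $L:=K'\cap(H\times J)$ has positive measure. For each $b$, the set $\{a\in L^b:|f(a,b)-c|>\epsilon\}$ is a Borel subset of $H\setminus T$, hence null. This proves the claim.

By exhaustion, almost all of $A\times B$ is a countable disjoint union of good sets. We obtain a Borel function $F_\epsilon$ such that, for a.e. $b$, $|F_\epsilon(\cdot,b)-f(\cdot,b)|\le\epsilon$ a.e. Put $F:=\lim F_{1/n}$ where the limit exists, and $F:=0$ elsewhere.

\smallskip
\noindent{\bf Step 2:} {\it If {\rm(M$'$)} holds and such an $F$ exists, then $b\mapsto h_b$ is Borel outside a null set.}

Angular limits can be tested on a countable dense subset of each chart. So the set of $(a,b,u)\in A\times B\times\cO(D)$ such that $u$ has the angular limit $F(a,b)$ at $a$ is Borel. By Fubini's theorem, so is the set of $(b,u)$ for which this happens for a.e. $a$. For $b$ in a Borel set of full measure, the section of the latter set is exactly $\{h_b\}$, by Lemma \ref{level}, 3). A map between standard Borel spaces with Borel graph is Borel \cite[Theorem 14.12]{ke}.

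\smallskip
\noindent{\bf Step 3:} {\it Conclusion.}

Under either hypothesis, Step 2 applies to both families of slices. If (M) holds, then $f(a,b)=\lim h_b((1-1/n)a)$ outside a null set, so $f|_{A\times B}$ is measurable. If (M$'$) holds and $f|_{A\times B}$ is measurable, the sets where the two assertions in (M) fail are measurable. They are null by Fubini's theorem.
\end{proof}

\section{A truncated Gonchar--Carleman operator}

\subsection{A Carleman formula for truncations}

For $t>0$ and integers $n\ge0$ put
\[
\chi_t(\zeta):=\frac{\zeta}{1+|\zeta|^2/t^2},\qquad
r_{n,t}(x):=t\log\Big(1+\frac{x^2}{t^2}\Big)+e^{-n}\,t\log\Big(1+\frac xt\Big).
\]
Truncation of non-integrable boundary values is familiar from the $A$-integral \cite{al1}. For Carleman formulas in the integrable case see \cite{ai}.

\begin{lem}\label{carl}
Let $0<\theta<1$ and $z\in U:=U_j$. Let $S\subset\partial U$ be measurable with $\lambda^z(\partial U\setminus S)\le\theta/2$. Put $M_n:=16\theta^{-1}e^{n\theta}$. There are measurable functions $k_n$ on $S$, with $|k_n|\le M_n$, such that for all $u\in\cH_\alpha(D,A)$ and all $t>0$,
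\begin{equation}\label{carleq}
\Big|\chi_t(u(z))-\int_Sk_n\,\chi_t(u^*)\,d\lambda^z\Big|\le M_n\int_{\partial U}r_{n,t}(|u^*|)\,d\lambda^z.
\end{equation}
In particular,
\begin{equation}\label{mass}
\Big|1-\int_Sk_n\,d\lambda^z\Big|\le M_ne^{-n}.
\end{equation}
\end{lem}

\begin{proof}
Estimate \eqref{mass} follows from \eqref{carleq} with $u=1$ and $t\to\infty$. Replacing $u$ by $u/t$, we need only prove \eqref{carleq} for $t=1$.

Write $\chi:=\chi_1$ and $\beta(\zeta):=\log(1+|\zeta|^2)$. For a finitely supported family $c=(c_u)$ of complex numbers indexed by $\cH_\alpha(D,A)$, put
\[
Y:=\sum c_u\chi(u),\qquad Q:=\sum|c_u|\beta(u),\qquad R:=\sum|c_u|\log(1+|u|).
\]
Note that $|Y|\le2R$.

\smallskip
\noindent{\bf Step 1:} {\it The function $v:=\beta(Y)+2Q$ is plurisubharmonic on $\{Q<1\}$.}

We have
\[
\chi_{\bar\zeta}=\frac{-\zeta^2}{(1+|\zeta|^2)^2},\qquad
\chi_{\zeta\bar\zeta}=\frac{-2\zeta}{(1+|\zeta|^2)^3},\qquad
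\beta_{\zeta\bar\zeta}=\frac1{(1+|\zeta|^2)^2}.
\]
Hence $|\chi_{\zeta\bar\zeta}|\le\beta_{\zeta\bar\zeta}$ and $|\chi_{\bar\zeta}|^2\le\beta\,\beta_{\zeta\bar\zeta}$. On a complex line with parameter $\tau$, these bounds and the Cauchy--Schwarz inequality give
\[
|Y_{\tau\bar\tau}|\le Q_{\tau\bar\tau},\qquad |Y_{\bar\tau}|^2\le Q\,Q_{\tau\bar\tau}.
\]
Since $|\beta_\zeta|\le\frac12$ and $|\beta_{\zeta\zeta}|=|\zeta|^2\beta_{\zeta\bar\zeta}$, the chain rule yields
\begin{align*}
(\beta(Y))_{\tau\bar\tau}
&\ge\frac{|Y_\tau|^2-2|Y|^2|Y_\tau||Y_{\bar\tau}|}{(1+|Y|^2)^2}-|Y_{\tau\bar\tau}|\\
&\ge-|Y_{\bar\tau}|^2-|Y_{\tau\bar\tau}|\ \ge\ -(Q+1)\,Q_{\tau\bar\tau}.
\end{align*}
Thus $v_{\tau\bar\tau}\ge(1-Q)Q_{\tau\bar\tau}\ge0$ where $Q<1$.

\smallskip
\noindent{\bf Step 2:} {\it With $H:=\cP[Q^*+e^{-n}R^*]$ we have}
\begin{equation}\label{two}
|Y(z)|\le M_n\Big(\int_S|Y^*|\,d\lambda^z+H(z)\Big).
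\end{equation}

Both sides are homogeneous in $c$. So we may assume that the bracket is at most $\theta/2$, and prove that $|Y(z)|\le8e^{n\theta}$.

By \eqref{maj}, $Q+e^{-n}R\le H$. The open set $O:=\{H<1\}$ contains $z$. On $O$ the function $v$ is subharmonic, and $v\le\Lambda:=2+\log(5e^{2n})$. Therefore $\tilde v:=\max(v-\Lambda H,0)$, extended by $0$ outside $O$, is subharmonic on $U$. It satisfies $\tilde v\le\Lambda$. Because $2Q\le\Lambda H$, it also satisfies $\tilde v\le\beta(Y)\le|Y|$. By \eqref{max},
\[
\tilde v(z)\le\int_S|Y^*|\,d\lambda^z+\Lambda\,\lambda^z(\partial U\setminus S)\le\frac\theta2+\frac{\Lambda\theta}2.
\]
Hence $\beta(Y(z))\le\tilde v(z)+\Lambda H(z)\le\theta/2+\Lambda\theta$. It follows that $|Y(z)|^2\le5e^{5/2}e^{2n\theta}<64e^{2n\theta}$.

\smallskip
\noindent{\bf Step 3:} {\it Duality.}

The number $\|c\|:=H(z)=\sum|c_u|\int r_{n,1}(|u^*|)\,d\lambda^z$ is a seminorm on the space $Z$ of families $c$. By \eqref{two}, the linear form $(Y^*|_S,c)\mapsto Y(z)$ has norm at most $M_n$ on a subspace of $L^1(S,\lambda^z)\oplus_1Z$. Extend it by the Hahn--Banach theorem. This gives $k_n$ with $|k_n|\le M_n$ and
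\[
\Big|Y(z)-\int_Sk_nY^*\,d\lambda^z\Big|\le M_n\|c\|,\qquad c\in Z.
\]
A family with a single nonzero entry gives \eqref{carleq}.
\end{proof}

\subsection{Main result of the section}

Let $f$ satisfy the hypotheses of Theorem A. By Proposition \ref{meas}, after discarding null subsets of $A$ and $B$, all slices lie in $\cH_\alpha$ and are Borel functions of their parameters. Put
\[
\kappa:=(1-\alpha)/2,\qquad\theta_0:=\kappa/2.
\]

Call a measurable set $S\subset A_j$ \emph{tame} if the family $(g_a)_{a\in S}$ is locally uniformly bounded on $G$ and $\sup_{a\in S}I_0(g_a)<\infty$ in each chart $V_k$. This asks for the boundedness of countably many finite measurable functions of $a$. Hence $A_j$ is, up to a null set, an increasing union of tame sets.

Let $0<\theta\le\theta_0$ and $z\in U_j$, and let $S$ be tame with $\lambda^z(\partial U_j\setminus S)<\theta/2$. With the kernels of Lemma \ref{carl}, put
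\[
g^{(n)}:=\int_Sk_n(a)\,g_a\,d\lambda^z(a)\in\cO(G).
\]
We call $(g^{(n)})$ a \emph{$\theta$-sequence at $z$, built on $S$}. For compact $K\subset G$,
\begin{equation}\label{grow}
|g^{(n)}|_K\le16\theta^{-1}e^{n\theta}\sup_{a\in S}|g_a|_K.
\end{equation}
In the same way we define tame sets $S'\subset B_k$, and $\theta'$-sequences $h^{(n)}=\int_{S'}l_n(b)\,h_b\,d\lambda^w(b)$ at $w\in V_k$.

\begin{prop}\label{comp}
For two such sequences, let $L$ satisfy $I_w(g_a)\le L$ on $S$ and $I_z(h_b)\le L$ on $S'$. (A finite $L$ exists by Harnack's inequality.) Then $g^{(n)}(w)$ and $h^{(n)}(z)$ converge to the same limit. This limit has modulus at most $C$, and
\[
|g^{(n+1)}(w)-g^{(n)}(w)|\le Ce^{-\kappa n},
\]
where $C$ depends only on $\alpha,\theta,\theta',L$.
\end{prop}

\begin{proof}
Let $m\in\{n,n+1\}$, $T:=\exp(e^n)$ and $T\le t\le T^2$. We compare both $h^{(m)}(z)$ and $g^{(n)}(w)$ with
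\[
\iint_{S\times S'}k_n(a)\,l_m(b)\,\chi_t(f(a,b))\,d\lambda^z(a)\,d\lambda^w(b).
\]
The integrand is bounded and measurable, so the order of integration is immaterial. Apply \eqref{carleq} to $h_b$ and integrate against $l_m\,d\lambda^w$. Then apply it to $g_a$ and integrate against $k_n\,d\lambda^z$. We have $|\zeta-\chi_t(\zeta)|\le|\zeta|^3t^{-2}\le|\zeta|^3e^{-n}$ and $r_{m,t}\le r_{n,t}$. Together with (M) and \eqref{point}, this gives
\begin{multline}\label{diff}
|h^{(m)}(z)-g^{(n)}(w)|\le Ce^{n(\theta+\theta')}\Big(e^{-n}+\int_{S'}\int_{\partial U_j}r_{n,t}(|h_b^*|)\,d\lambda^z\,d\lambda^w(b)\\
+\int_S\int_{\partial V_k}r_{n,t}(|g_a^*|)\,d\lambda^w\,d\lambda^z(a)\Big).
\end{multline}

The left side does not depend on $t$. We average over $[T,T^2]$ with the probability measure $e^{-n}dt/t$. For $x>0$ and $y:=x/T^2$,
\[
\int_0^{T^2}\log\Big(1+\frac{x^2}{t^2}\Big)dt=T^2\Big(\log(1+y^2)+2y\arctan\frac1y\Big)\le CT^2\log(1+y).
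\]
Also, $t\log(1+x/t)$ increases with $t$. Finally, $\log(e+x)\le4e^n\log(e+y)$ and $\log(1+y)\log^\alpha(e+y)\le Cy$. Therefore
\[
e^{-n}\int_T^{T^2}r_{n,t}(x)\,\frac{dt}t\le Ce^{-n}T^2\log(1+y)\le Ce^{-n(1-\alpha)}\varphi_\alpha(x).
\]
Since $1-\alpha-\theta-\theta'\ge\kappa$, the average of \eqref{diff} gives
\[
|h^{(m)}(z)-g^{(n)}(w)|\le Ce^{-\kappa n},\qquad m\in\{n,n+1\}.
\]
All assertions follow, because $|g^{(0)}(w)|\le C$ by \eqref{point}.
\end{proof}

\section{Proof of Theorem A}

Measurability is Proposition \ref{meas}. Uniqueness follows from Lemma \ref{level}, 3), applied for each fixed $w$ with $c=1-\omega_B(w)$. For $0<\theta\le\theta_0$ put
\[
c_\theta:=\frac\kappa{\kappa+\theta},\qquad D_\theta:=\bigcup_j\Phi_j(\{\rho_j<\theta/2\}),\qquad D^\theta:=\{\omega_A<c_\theta\},
\]
and define $G_\theta$, $G^\theta$ likewise. These sets are open, and $D_\theta\subset D^\theta$. Almost every point of $A$ is an end-point of $D_\theta$. At every point of $D_\theta$ there is a $\theta$-sequence, in a suitable chart.

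\smallskip
\noindent{\bf Step 1:} {\it A separately holomorphic function on an interior cross.}

For $(z,w)\in D_{\theta_0}\times G_{\theta_0}$, let $f_0(z,w)$ be the common limit in Proposition \ref{comp}. The limit of $g^{(n)}(w)$ does not depend on the choices made at $w$, and that of $h^{(n)}(z)$ does not depend on those made at $z$. So $f_0$ depends on no choice.

Let $(g^{(n)})$ be a $\theta$-sequence at $z\in D_\theta$. Let $v$ be the upper regularization of
\[
\limsup_{n\to\infty}\frac1n\log|g^{(n+1)}-g^{(n)}|.
\]
By \eqref{grow}, $v$ is plurisubharmonic (possibly $-\infty$) and $v\le\theta$ on $G$. By Proposition \ref{comp}, $v\le-\kappa$ on $G_{\theta_0}$. The definition of $\omega_B$ now gives $v\le-\kappa+(\kappa+\theta)\omega_B$, which is negative on $G^\theta$. By Hartogs' lemma, $g^{(n)}$ converges locally uniformly on $G^\theta$.

Thus $f_0(z,\cdot)|_{G_\theta}$ extends holomorphically to $G^\theta$, and uniquely so by Lemma \ref{level}, 3). By symmetry, $f_0|_{D_\theta\times G_\theta}$ extends to a separately holomorphic function on $(D_\theta\times G^\theta)\cup(D^\theta\times G_\theta)$.

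\smallskip
\noindent{\bf Step 2:} {\it Construction of $\hat f$.}

By Lemma \ref{level}, 2), we have $\omega(\cdot,D_\theta,D^\theta)\le\omega_A/c_\theta$, and similarly for $G$. So Theorem \ref{K3} provides a holomorphic extension $\hat f_\theta$ on $\{\omega<c_\theta\}$.

For $\theta'<\theta$, the functions $\hat f_\theta$ and $\hat f_{\theta'}$ agree on $D_{\theta'}\times G_{\theta'}$. Apply Lemma \ref{level}, 3), first in $w$ for fixed $z\in D_{\theta'}$, and then in $z$ for arbitrary fixed $w$. It shows that they agree on $\{\omega<c_\theta\}$. Since $c_\theta\to1$ as $\theta\to0$, they define $\hat f\in\cO(\Wh)$. For every $\theta$-sequence at $z$,
\begin{equation}\label{rep}
\hat f(z,w)=\lim_{n\to\infty}g^{(n)}(w)\qquad\text{if }\omega(z,w)<c_\theta.
\end{equation}

\smallskip
\noindent{\bf Step 3:} {\it Proof of Part 1).}

Fix a tame set $S\subset A_j$ and a compact subset $K$ of a component of $G$. By symmetry and countable exhaustion, it suffices to show that for a.e. $a_0\in S$ we have $|\hat f(z,\cdot)-g_{a_0}|_K\to0$ as $z\to a_0$ angularly.

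Choose a chart $V_k$ of that component and a tame set $S'\subset B_k$ of positive measure. By (F2) there is a closed ball $\Delta\subset V_k$ such that $\lambda^w(\partial V_k\setminus S')<\theta_0/4$ for $w\in\Delta$. The three circles theorem, applied along chains of balls, gives a compact $K'\subset G$ and $0<\sigma<1$ with
\begin{equation}\label{three}
|u|_K\le|u|_\Delta^\sigma\,|u|_{K'}^{1-\sigma},\qquad u\in\cO(G).
\end{equation}
Fix $\theta\le\sigma\kappa/2$ so small that $\max_K\omega_B<c_\theta$.

For a.e. $a_0\in S$, as $z\to a_0$ in any $\cA_p(a_0)$,
\begin{equation}\label{leb}
\lambda^z(S)\to1,\qquad\int_S|g_a-g_{a_0}|_K\,d\lambda^z(a)\to0,\qquad\int_{S'}I_z(h_b)\,d\lambda^0(b)=O(1).
\end{equation}
All three statements come from (F2). For the second, apply it to $1_S(a)|g_a-q|_K$, with $q$ in a countable dense subset of $\mathcal C(K)$. The third expression is a nonnegative harmonic function of $z$, finite because $S'$ is tame.

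Fix such an $a_0$ and an aperture $p$. Let $z\in\cA_p(a_0)$ be close to $a_0$, and let $(g^{(n)})$ be a $\theta$-sequence at $z$ built on $S$. The constants below do not depend on $z$. By \eqref{leb} and the inequalities of Chebyshev and Harnack, there is $L$ such that the tame set $S'_z:=\{b\in S':I_z(h_b)\le L\}$ satisfies
\[
\lambda^w(\partial V_k\setminus S'_z)<\theta_0/2,\qquad w\in\Delta.
\]
We may also assume that $I_w(g_a)\le L$ for $a\in S$ and $w\in\Delta$.

Proposition \ref{comp}, with $\theta_0$-sequences built on $S'_z$, gives $|g^{(n+1)}-g^{(n)}|_\Delta\le Ce^{-\kappa n}$. By \eqref{grow} and \eqref{three}, $|g^{(n+1)}-g^{(n)}|_K\le Ce^{-\sigma\kappa n/2}$. With \eqref{rep} and \eqref{mass} we get, for every $n$,
\[
|\hat f(z,\cdot)-g_{a_0}|_K\le Ce^{-\sigma\kappa n/2}+Ce^{n\theta}\int_S|g_a-g_{a_0}|_K\,d\lambda^z(a).
\]
Let $z\to a_0$, and then $n\to\infty$.

\smallskip
\noindent{\bf Step 4:} {\it Proof of Part 2).}

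Let $S\subset A_j$ and $S'\subset B_k$ be measurable, with $\lambda^z(S),\lambda^w(S')>1-\theta_0/2$. Passing to tame subsets, we deduce from Proposition \ref{comp} and \eqref{rep} that
\begin{equation}\label{unif}
\sup_{a\in S}I_w(g_a)\le1,\quad\sup_{b\in S'}I_z(h_b)\le1\quad\Longrightarrow\quad|\hat f(z,w)|\le C_\alpha,
\end{equation}
where $C_\alpha$ depends only on $\alpha$. We apply this to $(f-c)/\epsilon$, with $c\in\mathbb Q+i\mathbb Q$ and rational $\epsilon>0$. By uniqueness, its extension is $(\hat f-c)/\epsilon$.

For integers $p,q\ge2$, let $T$ be the measurable set of all $(a,b)\in A_j\times B_k$ such that
\begin{align*}
I_w((g_a-c)/\epsilon)&\le1\quad\text{for all }w\in\cA_p(b)\text{ with }|w-b|<1/q,\\
I_z((h_b-c)/\epsilon)&\le1\quad\text{for all }z\in\cA_p(a)\text{ with }|z-a|<1/q.
\end{align*}
By (F2) and Fubini's theorem, for a.e. $(a,b)\in T$ we have $\lambda^z(T^b)\to1$ and $\lambda^w(T_a)\to1$ as $z\to a$ and $w\to b$ angularly. Then \eqref{unif}, with $S=T^b$ and $S'=T_a$, gives $|\hat f-c|\le C_\alpha\epsilon$ in $\cA_p(a)\times\cA_p(b)$ near $(a,b)$.

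By (F2) and (M), almost every $(a,b)$ with $|f(a,b)-c|<\epsilon$ lies in $T$ for some $q$. There are only countably many $j,k,c,\epsilon,p,q$, so Part 2) follows.

\smallskip
\noindent{\bf Step 5:} {\it Proof of Part 3).}

Let $M:=|f|_W$. If $|c|>M$, then $1/(f-c)$ satisfies (i)--(ii). By uniqueness, the product of its extension with $\hat f-c$ equals $1$. Hence $|\hat f|\le M$. This settles the case $|f|_{A\times B}=M$.

Otherwise take $|f|_{A\times B}<m<M$ and put $v:=\log(|\hat f|/m)/\log(M/m)\le1$. For a.e. $b$, the definition of $\omega_A$ gives $\log(|h_b|/m)/\log(M/m)\le\omega_A$. By Part 1), $v(z,\cdot)$ has angular upper limit at most $\omega_A(z)$ a.e. on $B$. Apply Lemma \ref{level}, 2) to $(v(z,\cdot)-\omega_A(z))/c$ with $c=1-\omega_A(z)$. This gives $v\le\omega$. Now let $m\to|f|_{A\times B}$. \hfill$\square$

\section{Proof of Theorem B}

We shall write the constant $1$ on $A\times\partial E$ as a sum of two functions, one holomorphic in $z$ and vanishing at $z=0$, the other holomorphic in $w$ and vanishing at $w=0$. This is in the spirit of Aleksandrov's decomposition $L^p=H^p+\overline{H^p}$, $p<1$ \cite{al2}. A Riesz product concentrates the error, while outer functions move its mass into the gaps of $A$. The latter device recalls Khrushchev's work \cite{kh}. Integrals in this section are taken with normalized Lebesgue measure on $\partial E$ or $(\partial E)^2$.

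\smallskip
\noindent{\bf Step 1:} {\it The building block.}

Let $J\subset\partial E$ be an open arc of measure $\eta\in(0,1)$. The outer function with modulus $1/\eta$ on $J$ and $\eta^{\eta/(1-\eta)}$ off $J$ takes the value $1$ at $0$. A Fej\'er mean of high order is therefore a polynomial $p$ with
\[
p(0)=1,\qquad\int|p|\le2,\qquad\int_{\partial E\setminus J}|p|<\eta^\eta.
\]
On $(\partial E)^2$ write
\[
p(z)\big(1+\Re(z\bar w)\big)=1+q_1+q_2,\qquad q_1:=p(z)-1+\tfrac12p(z)z\bar w,\quad q_2:=\tfrac12p(z)\bar zw.
\]
Every monomial of $q_1$ has a positive exponent of $z$, and every monomial of $q_2$ has a positive exponent of $w$. Also $\int|q_1|\le4$ and $\int|q_2|\le1$. Put $q_0:=1_{\partial E\setminus J}(z)\,(1+q_1+q_2)$. Integrating first in $w$, we find
\begin{equation}\label{block}
\int|q_0|<\eta^\eta,\qquad\int|q_0|^{1/2}<\varrho:=\frac{2\sqrt2}\pi<1.
\end{equation}

\smallskip
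\noindent{\bf Step 2:} {\it The iteration.}

For $j\ge3$ put $\eta_j:=c/(j\log^{3/2}j)$, where $0<c<1$ is so small that $\sum\eta_j<1$. Put $\epsilon_j:=\prod_{3\le i<j}\eta_i^{\eta_i}$. Since $\eta_i\log(1/\eta_i)\ge c/(i\sqrt{\log i})$, we have $\epsilon_j\le C\exp(-2c\sqrt{\log j})$. Hence
\begin{equation}\label{sum}
\sum_j\epsilon_j/j<\infty.
\end{equation}

Starting from $e_3:=1$, we construct bounded measurable functions $e_j$ on $(\partial E)^2$ with
\begin{equation}\label{ind}
\int|e_j|<2\epsilon_j,\qquad\int|e_j|^{1/2}<2\varrho^{j-3}.
\end{equation}
Given $e_j$, take the block with $\eta=\eta_j$ and call its arc $J_j$. For a trigonometric polynomial $\tau$ and an integer $N$ larger than its degree, put
\[
e_{j+1}:=e_j-\tau+\tau\,q_0(z^N,w^N),\qquad P_j:=\tau\,q_1(z^N,w^N),\qquad Q_j:=\tau\,q_2(z^N,w^N).
\]
For $s\in\{\frac12,1\}$ we have $\int|\tau\,q_i(z^N,w^N)|^s\to\int|\tau|^s\int|q_i|^s$ as $N\to\infty$. Choose first $\tau$ close to $e_j$ in $L^1$, and then $N=N_j$ large. By \eqref{block}, we get \eqref{ind} for $j+1$, together with
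\begin{equation}\label{PQ}
\int(|P_j|+|Q_j|)\le C\epsilon_j,\qquad\int(|P_j|^{1/2}+|Q_j|^{1/2})\le C\varrho^j.
\end{equation}
The trigonometric polynomial $P_j$ contains only positive powers of $z$, and $Q_j$ only positive powers of $w$.

The set $A:=\{a\in\partial E:\ a^{N_j}\notin J_j\text{ for all }j\}$ is compact, and its measure is at least $1-\sum\eta_j>0$. On $A\times\partial E$ we have $e_{j+1}-e_j=P_j+Q_j$. By \eqref{ind}, $e_j\to0$ a.e. Thus
\begin{equation}\label{split}
1+\sum P_j+\sum Q_j=0\qquad\text{a.e. on }A\times\partial E.
\end{equation}

\smallskip
\noindent{\bf Step 3:} {\it The function $f$.}

Choose $\delta>0$ with $e^{\delta/2}\varrho<1$. Treating the cases $x\ge e^{\delta j}$ and $x<e^{\delta j}$ separately, we get
\[
\varphi_1(x)\le\psi_j(x):=\frac x{\delta j}+e^{\delta j/2}\sqrt x.
\]
By \eqref{sum} and \eqref{PQ}, $\sum_j\int(\psi_j(|P_j|)+\psi_j(|Q_j|))<\infty$. In particular, for a.e. $b$ and a.e. $a$ the series
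\[
h_b(z):=\bar b\,\Big(1+\sum_jP_j(z,b)\Big),\qquad g_a(w):=-\sum_j\frac{Q_j(a,w)}w
\]
converge in $H^{1/2}(E)$.

The function $\varphi_1$ is subadditive, and $\psi_j(|u|)$ is subharmonic for holomorphic $u$. So for a.e. $b$, $\varphi_1(|h_b|)$ has the harmonic majorant $1+\cP[\sum_j\psi_j(|P_j(\cdot,b)|)]$. The same argument applies to $g_a$. Set the remaining slices equal to $0$. On $A\times\partial E$ put $f(a,b):=\bar b(1+\sum P_j(a,b))$ where the series converges, and $0$ elsewhere. By \eqref{split} and Proposition \ref{meas}, condition (M) holds.

Here $\omega_B=0$, so $\Wh=E\times E$. If $\hat f$ had Property 1), then $\hat f(0,\cdot)$ would have the angular limit $h_b(0)=\bar b$ at a.e. $b$. Lemma \ref{level}, 3) would give $w\hat f(0,w)\equiv1$ on $E$, which fails at $w=0$. \hfill$\square$

\section{Examples and concluding remarks}

In the two examples, $D=G=\HH$ is the upper half-plane and $A=B=\R$.

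\smallskip
\noindent{\bf Example 1.} {\it Without separate continuity, the last assertion of Theorem \ref{K2} fails, even for bounded $f$.} Together with Corollary A$'$, this answers Question 3 of \cite{pn}.

Put $m_j:=4^j$, $s_0:=1$, $s_j:=s_{j-1}/m_j^2$ and $r_j:=s_j\sqrt{m_j}$. Let $S\subset[0,1]^2$ be the compact set of all sums
\[
\sum_{j\ge1}s_j\,(m_ju_j+v_j,\ u_j+m_jv_j),\qquad u_j,v_j\in\{0,\dots,m_j-1\},
\]
and let $S_j\subset S$ be the set of $j$-th partial sums. Independent uniform digits define a probability on $S$ whose two marginals are Lebesgue measure on $[0,1]$. Hence $S$ meets every product $\tilde A\times\tilde B$ of sets of full measure.

We use the maximum norm. Each point of $S$ is within $s_j$ of its $j$-th partial sum. Two points of $S$ that differ in one of the first $j$ pairs of digits are at distance at least $(m_j-2)s_j$.

The function $\psi(\zeta):=\zeta/(\zeta+i)^4$ is Lipschitz on $\overline\HH$, and $|\psi(\zeta)|\le\min(|\zeta|,|\zeta|^{-3})$ there. Put
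\[
F_j(z,w):=\sum_{(x,y)\in S_j}\psi\Big(\frac{z-x}{r_j}\Big)\psi\Big(\frac{w-y}{r_j}\Big),\qquad F:=\sum_jF_j.
\]
Let $(a,b)\in S$, $(z,w)\in\overline\HH^2$ and $c>0$ satisfy $\|(z,w)-\xi\|\ge c\|(a,b)-\xi\|$ for all $\xi\in S$. Then
\begin{equation}\label{bump}
F_j(z,w)=\psi\Big(\frac{z-a}{r_j}\Big)\psi\Big(\frac{w-b}{r_j}\Big)+O_c(m_j^{-1/2}).
\end{equation}
Indeed, the $j$-th partial sum of $(a,b)$ gives the main term up to $O(s_j/r_j)$. The other points of $S_j$ contribute $O_c\big(\sum_{k\ge1}k(k\sqrt{m_j})^{-3}\big)$.

We may always use \eqref{bump} with $c=\frac12$ and $(a,b)$ a point of $S$ nearest to $(z,w)$. Since $r_{j+1}\le r_j/2$, it follows that $F$ is bounded on $\overline\HH^2$ and that its series converges locally uniformly off $S$.

For fixed $(a,b)\in S$, we may also use \eqref{bump} on any product of closed Stolz angles at $a$ and $b$. There $F$ differs by a continuous function from
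\[
\sum_j\psi\Big(\frac{z-a}{r_j}\Big)\psi\Big(\frac{w-b}{r_j}\Big).
\]
This sum vanishes when $z=a$ or $w=b$. At $(a+ir_k,b+ir_k)$ it is at most $-2^{-8}$, because $\psi(it)^2=-t^2/(1+t)^8$. So $f:=F|_W$ satisfies (M) with no exceptional set, while its extension $\hat f=F$ fails to have the angular limit $f(a,b)$ at each point of $S$.

\smallskip
\noindent{\bf Example 2.} {\it Some growth condition is needed even if $f|_{A\times B}$ is continuous and {\rm(M)} has no exceptional set.}

Let $\Theta$ be a nonconstant entire function that tends to $0$ at infinity outside the half-strip $\{\Re\zeta>0,\ 1<\Im\zeta<2\}$. Such functions go back to Mittag-Leffler. Put $f(z,w):=\Theta(1/(z-w))$ and $f(a,a):=0$. All slices are holomorphic and have the required angular limits everywhere. By Lemma \ref{level}, 3), an extension $\hat f(\cdot,w)$ would equal $\Theta(1/(\cdot-w))$ on $\HH\setminus\{w\}$. But this function is singular at $w$.

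\smallskip
We end with two remarks on Question 2 of \cite{pn}.

\smallskip
\noindent1. If hypothesis (iii) of \cite[Theorem A]{pn} is read as (M), then by Proposition \ref{meas} it implies the measurability hypothesis. The answer is therefore positive, and all five parts of that theorem remain valid.

\smallskip
\noindent2. If that hypothesis is read as (M$'$), the existence of $\hat f$ is independent of ZFC.

Assume first the continuum hypothesis, and let $\prec$ well-order $A=B=\partial E$ with countable initial segments, as in Sierpi\'nski's classical example. Put $g_a:=0$ and $h_b:=1$. Put $f(a,b):=1$ if $b\prec a$, and $f(a,b):=0$ otherwise. Then (M$'$) holds, and by Lemma \ref{level}, 3) there is no extension.

In the random real model, on the other hand, $\R$ is not a union of $\aleph_1$ null sets, and every non-null set has a non-null subset of cardinality $\aleph_1$ \cite[Lemma 8]{lm}. By exhaustion, this subset can be chosen with the same measurable hull. We argue as for the strong Fubini theorems discussed in \cite{lm}. Normalize the measures on $A$ and $B$ to be probabilities. Assume (M$'$), and discard null sets so that all sections of $f|_{A\times B}$ are measurable. Let $\phi$ be $\arctan\Re f$ or $\arctan\Im f$.

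For Borel $J\subset B$, the function $\phi_J(a):=\int_J\phi(a,b)\,db$ is measurable. Otherwise there would be $r<s$ and sets $T_1\subset\{\phi_J<r\}$, $T_2\subset\{\phi_J>s\}$ of cardinality $\aleph_1$ whose hulls overlap in positive measure. The space $B^{\mathbb N}$ is not a union of $\aleph_1$ null sets. So, by the strong law of large numbers, one sequence $(b_i)$ satisfies
\[
\phi_J(a)=\limsup_{n\to\infty}\frac1n\sum_{i\le n}1_J(b_i)\,\phi(a,b_i),\qquad a\in T_1\cup T_2.
\]
The right side is measurable in $a$, which is a contradiction.

Martingale convergence along finite partitions of $B$ now gives a Borel function $F_1$ such that, for a.e. $a$, $F_1(a,\cdot)=f(a,\cdot)$ a.e. Symmetrically we get $F_2$ for the other sections. Take a set $T$ of $\aleph_1$ such points $a$, of full outer measure. For $b$ outside $\aleph_1$ null sets, $F_1(\cdot,b)=f(\cdot,b)$ on $T$, and hence $F_1(\cdot,b)=F_2(\cdot,b)$ a.e. The set of $b$ for which the last equality fails is measurable and covered by $\aleph_1$ null sets, so it is null.

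Thus replacing $f|_{A\times B}$ by $F_1$ preserves (M$'$). By Proposition \ref{meas}, the new function satisfies (M). It has the same slices as $f$, and Theorem A provides the extension.

\end{document}
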